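\documentclass[aps,preprint]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Energy exponent of crackling noise in a solvable model of peeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The acoustic emission from peeling paper has a power-law energy
distribution, with a measured exponent $\beta=1.8\pm0.2$. We derive the
distribution for a crack line with inverse-square elasticity in a
Brownian pinning landscape, taking the energy of an event to be the
length of line that it moves. The probability of an energy above $n$ is
asymptotically $4c\ln n/n$, where $c$ is the amplitude of the elastic
kernel, and the cut-off function is found in closed form. Thus
$\beta=2$, with a logarithmic correction that lowers the apparent
exponent. We also calculate the length statistics of the connected
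clusters that make up an event, and find the same exponent. The
derivations are rigorous for the model.
\end{abstract}
\maketitle

Slow cracks in disordered materials move in bursts, and the acoustic
emission (AE) from the bursts is a standard example of crackling noise
\cite{sethna}. The event energies typically have a density
$P(E)\sim E^{-\beta}$, the laboratory counterpart of the
Gutenberg-Richter law. The exponent has been measured for many materials
and loadings. It can rarely be calculated from a model that keeps both
the geometry of the crack and its elasticity.

Peeling is a good place to try, since the crack is a line that moves in
a steady state. Salminen {\em et al.} split sheets of paper between two
rolls and found $\beta=1.8\pm0.2$, with some curvature in the histogram
\cite{peel}. This is well above the value $1.2$ from tensile tests on the
same material. They argued that the events are one-dimensional: the
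energy varies with the length of line that takes part, and not with the
depth of the advance. No theory was available for comparison.

Planar crack fronts have since been studied mainly as elastic lines at a
depinning transition \cite{bonamy}. Since the elasticity is long-ranged,
an avalanche consists of disconnected clusters \cite{maloy,laurson}.
Simulations with uncorrelated thresholds give the exponent $1.33(5)$ for
the total length of an avalanche, and $1.80(2)$ for the length of a
cluster \cite{priol}. The scaling relation proposed between these two
rests on a conjecture. Analytical results come mostly from the Brownian
force model, in which the pinning force is a random walk in the direction
of propagation \cite{abbm,bfm}.

In this work we solve that model with the elasticity of a crack. We
obtain the tail of the energy distribution, including its amplitude, its
logarithmic correction and its cut-off. The exponent is $\beta=2$. We
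then calculate how the moved part of the line is shared among clusters of
different lengths, and find the exponent $2$ again. To our knowledge
neither law has been derived before, and the second is the first
calculation of cluster lengths in a depinning model with long-range
elasticity.

The closest earlier work is that of Cao, Le Doussal and Rosso \cite{cao}.
They used the equivalence of the model with a branching process
\cite{equiv}, for kernels $|x|^{-1-\alpha}$, and found the mean length of
an avalanche and its mean number of clusters from a nonlinear instanton
equation. The distribution of cluster sizes was out of reach of that
method, and they conjectured its form for $1/2<\alpha<1$. A crack has
$\alpha=1$, the border between two of their regimes. A logarithm is known
to appear at such a border in the decay of solutions of the corresponding
continuum equation \cite{chen}. For short-range elasticity the length
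exponent is $3$ \cite{delorme}; see also \cite{legall}. We take from
Ref.~\cite{cao} the picture of an avalanche as a dense bulk with a sparse
outskirt. We also use two classical tools, the stopping of a branching
process at the exit from a region \cite{dynkin} and the covering of a
line by a Poisson collection of sets \cite{mandelbrot}. The new step is a
flow equation for the mean covered length, which holds for a whole class
of observables at once.

The model is as follows. The crack line has an integer position $h_x$ at
each site $x\in\mathbb Z$, with the size of a bond as the unit. A site
advances by one step whenever the force
\begin{equation}
\sigma_x=\eps(w-h_x)+\rho\sum_{x'}p(x-x')(h_{x'}-h_x)-f_x(h_x)
\label{force}
\end{equation}
is positive. Here $w$ is the slowly increasing position imposed by the
rolls, $\eps\le1/2$ is the stiffness of the loading, and $\rho=1-\eps$.
The kernel $p$ is any symmetric probability distribution with $p(0)=0$,
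$p(x)>0$ for $x\ne0$, and $x^2p(x)\to c>0$ as $|x|\to\infty$. The pure
inverse square has $c=3/\pi^2$. This is the elasticity of a crack front
\cite{rice}. It keeps its form in thin plates \cite{legrand}, and creep
experiments on peeling paper favor it over a short-range one
\cite{koivisto}. The pinning force is $f_x(h)=\Gamma_{x,h}-h$, where
$\Gamma_{x,0}<\Gamma_{x,1}<\dots$ are the points of a unit Poisson
process, independent for each $x$. Thus $f_x$ is a random walk without
drift. This is an idealization, meant for advances much shorter than the
fibers that pin the line.

With these choices $\sigma_x=\eps w+\rho(p*h)_x-\Gamma_{x,h_x}$, where $*$
denotes convolution. A site therefore advances each time its load
$\eps w+\rho(p*h)_x$ passes a Poisson point. An advance at $x'$ adds
$\rho p(x-x')$ to the load at $x$. It causes a Poisson number of advances
there, with that mean, independently of all earlier load increments. An
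avalanche is thus exactly a branching random walk, as in the cluster
representation of self-exciting processes \cite{hawkes}. Each advance has
a Poisson number of children with mean $\rho$, displaced independently
according to $p$. We put the first advance at the origin. The area $S$ of
the avalanche is its number of advances. Following the one-dimensional
picture of Ref.~\cite{peel}, we define its energy $E$ as the number of
distinct sites that move. A cluster is a maximal interval of moved sites,
and $\ell$ denotes its length.

The first result is that, as $n\to\infty$, uniformly in $0\le\eps\le1/2$,
\begin{equation}
P(E>n)=\frac{4c\ln n}{n}
\left[G\!\left(\frac{\eps n}{\sqrt{8\pi}\,c\ln n}\right)+o(1)\right],
\label{energy}
\end{equation}
where
\begin{equation}
G(v)=\frac12\int_1^\infty a^{-3/2}e^{-v^2a/2}\,da
=e^{-v^2/2}-v\sqrt{\frac{\pi}{2}}\,
{\rm erfc}\Big(\frac{v}{\sqrt2}\Big),\qquad G(0)=1 .
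\label{cutoff}
\end{equation}
The second concerns the clusters. Let $\eps\to0$ and $L\to\infty$ with
$\ln L/\ln(1/\eps)\to\omega$, where $0<\omega<1$. Then the mean number of
sites per avalanche in clusters of length at least $L$ is
\begin{equation}
\Big\langle\sum_{{\rm clusters}:\ \ell\ge L}\ell\Big\rangle
=(2c+o(1))\,\ln^2\frac{1}{\eps L}.
\label{clusters}
\end{equation}

To derive these we first collect some facts about the area. Below, $C$ is
a positive constant that depends only on $p$ and may change from line to
line. The notation $\av{F;D}$ means the average of $F$ times the
indicator of the event $D$, and a subscript gives the stiffness when
needed. The area has the Borel distribution
$P(S=k)=e^{-\rho k}(\rho k)^{k-1}/k!$, so that $\av S=1/\eps$ and
$P_0(S=k)\sim(2\pi k^3)^{-1/2}$. The probability of a given avalanche
depends on $\eps$ only through the factor $\rho^{S-1}e^{-\rho S}$. Hence
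\begin{equation}
\av F_\eps=\rho^{-1}\av{Fe^{-\gamma S}}_0,\qquad
\gamma=-\ln\rho-\eps=\eps^2/2+O(\eps^3),\qquad \gamma\le\eps^2 .
\label{tilt}
\end{equation}
For $F\ge0$ and $\eps\le\eps'\le1/2$ this gives
\begin{equation}
\av F_{\eps'}\le2\av F_\eps,\qquad
\av{F;S\le\eps'^{-2}}_\eps\le e\av F_{\eps'} .
\label{compare}
\end{equation}
It also gives $P(S>N)\le CN^{-1/2}$ for $N\ge1$, and
$P(S>N)\ge N^{-1/2}/C$ for $1\le N\le2\eps^{-2}$.

Next we separate the bulk from the outskirt. For $b\ge1$, the {\em core}
consists of the advances that lie in $[-b,b]$ together with all their
ancestors. Let $S_b$ be their number and $X_i$ their positions. Given the
core, its children outside the interval form a Poisson process with
intensity
\[
\Lambda(x)=\rho\sum_{i\in{\rm core}}p(x-X_i),\qquad |x|>b .
\]
We call these children exits. Each starts an independent copy of the
avalanche. Write $|\Lambda|=\sum_x\Lambda(x)$, and let $\tau$ be the time
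at which a random walk with steps $p$ leaves $[-b,b]$. Summing over
generations, the mean number of exits is
$z_b=\av{|\Lambda|}=\av{\rho^\tau}$. The chance of a step longer than $b$
among the first $k$ is at most $Ck/b$. The steps truncated at $b$ are
centered, with variance at most $Cb$. Kolmogorov's inequality then gives
$P(\tau\le k)\le Ck/b$, and so
\begin{equation}
z_b=\eps\sum_{k\ge0}\rho^kP(\tau\le k)\le\frac{C}{\eps b},
\qquad \av{S-S_b}=\frac{z_b}{\eps}.
\label{exit}
\end{equation}

The clusters require more general observables than $E$. A {\em rule} of
range $L\ge1$ assigns to each avalanche started at the origin a set of
sites $A\subset[-L,L]$, in a way that does not involve $\eps$. Apply the
rule to the sub-avalanche started by each advance, shift the resulting
set to the position of that advance, and take the union. We call this
union the {\em footprint}, and its size $F$. The plain rule $A=\{0\}$
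gives $F=E$. Let $M=\av F$ and $V=\av{F^2}$, which are finite for
$\eps>0$ because $F\le(2L+1)S$. Let $u(x)$ be the probability that $x$
lies in the footprint, so that $\sum_xu(x)=M$. For $r\ge L$, the core of
$[-r,r]$ contributes only sites in $[-2r,2r]$. Everything beyond comes
from its exits, and therefore
\begin{equation}
\sum_{|x|>2r}u(x)\le z_rM\le\frac{CM}{\eps r}.
\label{local}
\end{equation}

We shall use one property of Poisson coverings. Consider a Poisson
collection of finite sets with intensity $\mu$. Let $g(x)$ be the
intensity of the sets that contain $x$, and $J$ that of the sets that
contain both $x$ and $x'$. The site $x$ is missed with probability
$e^{-g(x)}$, and the covariance of missing $x$ and missing $x'$ is
$e^{-g(x)-g(x')+J}(1-e^{-J})\le J$. Summing over pairs, the number of
covered sites in any region has variance at most
$\int|{\rm set}|^2d\mu$.

Take $b\ge L$, and let $F'$ be the size of the union of the footprints of
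the exits. Then $0\le F-F'\le\min(F,5b)$, and the covering property gives
\begin{equation}
\av{F'\,|\,{\rm core}}=\Phi(\Lambda*u),\qquad
\av{[F'-\Phi(\Lambda*u)]^2}\le z_bV .
\label{cover}
\end{equation}
Here $\Phi(g)=\sum_x(1-e^{-g(x)})$. This functional is increasing,
concave and translation invariant, and adding $g'\ge0$ to its argument
raises it by at most $\sum_xg'(x)$.

The first estimate is a bound on the second moment, valid for every rule:
\begin{equation}
V\le CM/\eps\qquad\text{if }\eps L\le1 .
\label{second}
\end{equation}
To prove it take $b=B/\eps$, with a constant $B\ge1$ so large that
$z_b\le1/4$. For $r\ge4b$ we have $\sum_{|x|>r/2}\Lambda(x)\le CS_b/r$.
Together with Eq.~(\ref{local}) this gives, for $\Phi=\Phi(\Lambda*u)$,
\[
\Phi\le3r+M\sum_{|x|>r/2}\Lambda(x)+|\Lambda|\sum_{|x|>r/2}u(x)
\le3r+\frac{CMY}{r},\qquad Y=S_b+\frac{|\Lambda|}{\eps}.
\]
The choice $r=\max(4b,\sqrt{MY})$ yields $\Phi\le12b+C\sqrt{MY}$, and
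hence $\Phi^2\le24b\Phi+CMY$. Now $\av\Phi\le M$ and $\av Y\le2/\eps$, so
$\av{\Phi^2}\le CM/\eps$. Using $F^2\le2F'^2+10bF$ and
Eq.~(\ref{cover}), we get $V\le2z_bV+CM/\eps$, which proves
Eq.~(\ref{second}).

The second estimate says that the footprint of a large avalanche is fixed
by its area. Consider any sequence of rules and stiffnesses such that
\begin{equation}
\eps\to0,\qquad \eps L\le1,\qquad M\to\infty .
\label{regime}
\end{equation}
Fix $\delta>0$ and let $D$ be the event $S>\delta\eps^{-2}$. Then
\begin{equation}
\big\langle\,|F-\sqrt{4\pi cMS}|\,;D\big\rangle=o(\sqrt M).
\label{conc}
\end{equation}
In the proof the constants may depend on $\delta$, and $P(D)\le C\eps$.
We use three lengths,
\[
b=M^{1/4}/\eps,\qquad r=M^{1/3}/\eps,\qquad x_0=M^{5/12}/\eps ,
\]
so that $z_b\le CM^{-1/4}$. We make four replacements, and bound the mean
absolute error of each on $D$. Replacing $F$ by $F'$ costs
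$5bP(D)\le CM^{1/4}$. Replacing $F'$ by $\Phi(\Lambda*u)$ costs
$[z_bVP(D)]^{1/2}\le CM^{3/8}$, by Eqs.~(\ref{cover}) and
(\ref{second}). Replacing $u$ by its restriction $u_1$ to $[-2r,2r]$
costs $z_b\,CM/(\eps r)\le CM^{5/12}$, by Eq.~(\ref{local}), which also
shows that $\sum_xu_1(x)=(1-o(1))M$. Dropping the sites $|x|\le x_0$ from
the sum $\Phi$ costs $3x_0P(D)\le CM^{5/12}$. All four errors are
$o(\sqrt M)$.

For the remaining sites $|x|>x_0\gg r\gg b$, so only the tail of the
kernel enters:
\[
(\Lambda*u_1)(x)=(1+o(1))\,\frac{cMS_b}{x^2},
\]
uniformly in $x$ and in the core. Since
$\int_{-\infty}^{\infty}(1-e^{-a/x^2})\,dx=\sqrt{4\pi a}$, these sites
contribute $(1+o(1))\sqrt{4\pi cMS_b}+O(x_0)$. Finally, the
Cauchy-Schwarz inequality and Eq.~(\ref{exit}) give
\[
\av{\sqrt{S};D}\le[\av SP(D)]^{1/2}\le C,\qquad
\av{\sqrt S-\sqrt{S_b};D}\le[\av{S-S_b}P(D)]^{1/2}\le C\sqrt{z_b}\to0 .
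\]
This proves Eq.~(\ref{conc}).

The two estimates close into an equation for $M$. Put $t=\ln(1/\eps)$.
Differentiating the weight $\rho^{S-1}e^{-\rho S}$ for a fixed rule gives
the identity
\[
\rho\,\frac{dM}{dt}=\eps^2\av{FS}-\eps M .
\]
We evaluate it in the regime (\ref{regime}). The last term is
$o(\sqrt M)$, because $M^2\le V$ and Eq.~(\ref{second}) imply
$M\le C/\eps$. Let $D'$ be the event $\delta<\eps^2S\le1/\delta$. On $D'$,
Eq.~(\ref{conc}) allows us to replace $F$ by $\sqrt{4\pi cMS}$, and by
Eq.~(\ref{tilt})
\[
\eps^2\av{S^{3/2};D'}\to(2\pi)^{-1/2}\int_\delta^{1/\delta}e^{-a/2}\,da .
\]
The right side tends to $\sqrt{2/\pi}$ as $\delta\to0$. By
Eq.~(\ref{second}), the complement of $D'$ contributes at most
$C\sqrt M\,[\eps^3\av{S^2;{\rm not}\ D'}]^{1/2}$. The bracket tends to
the integral of $(a/2\pi)^{1/2}e^{-a/2}$ over $a>0$ outside
$[\delta,1/\delta]$, which vanishes with $\delta$. Thus
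$dM/dt=(1+o(1))\sqrt{8cM}$, that is,
\begin{equation}
\frac{d\sqrt M}{dt}\to\sqrt{2c}.
\label{flow}
\end{equation}

Since this holds along every sequence (\ref{regime}), it is uniform in
the rule. For each $0<\eta<1$ there is a $K$ such that the derivative is
within $\eta\sqrt{2c}$ of its limit whenever $\eps\le\min(1/K,1/L)$ and
$M\ge K$. In particular, once $M$ exceeds $K$ it goes on growing.
Integrating from any $\eps_1\le\min(1/K,1/L)$ to $\eps<\eps_1$, we obtain
\begin{align}
\sqrt{M(\eps)}&\le\sqrt{\max(M(\eps_1),K)}
+(1+\eta)\sqrt{2c}\,\ln(\eps_1/\eps),\label{upper}\\
\sqrt{M(\eps)}&\ge(1-\eta)\sqrt{2c}\,\ln(\eps_1/\eps)
\qquad\text{if }M(\eps_1)\ge K .\label{lower}
\end{align}

To apply this to the energy we must check that $\av E$ diverges as
$\eps\to0$. Condition on the family tree of an avalanche with $S\ge2$,
and on the positions of the advances that have children. The $j$
childless ones are then placed independently, with distributions
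$p(\cdot-x_i)$, where $x_i$ is the position of the parent. The mean
number of sites they occupy is at least
\[
\Phi\Big(\sum_{i=1}^jp(\cdot-x_i)\Big)\ge\Phi(jp)\ge\frac{\sqrt j}{C}
\ge\frac{j}{C\sqrt S},
\]
by concavity and translation invariance. Given $S=k$, the tree is
distributed as a uniform rooted labeled tree, so the mean of $j$ is
$k(1-1/k)^{k-1}\ge k/e$. Hence $\av E\ge\av{\sqrt S}/C$, which diverges.
Equations (\ref{upper}) and (\ref{lower}) now give
\begin{equation}
\av E=(2c+o(1))\ln^2(1/\eps).
\label{mean}
\end{equation}

We can now derive the energy distribution. Set
\[
N=\frac{n^2}{8\pi c^2\ln^2n},\qquad \eps_n=N^{-1/2},\qquad
M=\av E_{\eps_n}.
\]
By Eq.~(\ref{mean}), $n=(1+o(1))\sqrt{4\pi cMN}$. Let $\Delta$ be the
event that exactly one of $E>n$ and $S>N$ holds. We claim that
$P_0(\Delta)=o(\eps_n)$. Fix $0<\delta<1$ and distinguish three cases.
For small areas, Eqs.~(\ref{compare}) and (\ref{second}) give
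\[
P_0(E>n,\ S\le\delta N)\le\frac{e\av{E^2}_{\eps_n/\sqrt\delta}}{n^2}
\le\frac{C\sqrt\delta\,M}{\eps_nn^2}\le C\sqrt\delta\,\eps_n .
\]
The areas with $S>N/\delta$ or $|S/N-1|\le\delta$ have total probability
at most $C\sqrt\delta\,\eps_n$ for large $n$. For all other areas
$P_0\le e^{1/\delta}P_{\eps_n}$ by Eq.~(\ref{tilt}), and $\Delta$ forces
$|E-\sqrt{4\pi cMS}|\ge\delta n/4$ for large $n$. By Eq.~(\ref{conc}) and
Markov's inequality this has probability $o(\sqrt M)/n=o(\eps_n)$.
Letting $\delta\to0$ proves the claim.

Since $P_\eps\le2P_0$, it follows that
$P_\eps(E>n)=P_\eps(S>N)+o(N^{-1/2})$, uniformly in $\eps$. Summing
Eq.~(\ref{tilt}) over $S>N$ gives
\[
P_\eps(S>N)=\sqrt{\frac{2}{\pi N}}\,\big[G(\eps\sqrt N)+o(1)\big].
\]
This too is uniform: for $\eps\le N^{-1/4}$ we have $\rho\to1$ and
$\gamma\sim\eps^2/2$, and for larger $\eps$ both sides are $o(N^{-1/2})$.
Inserting the value of $N$ gives Eq.~(\ref{energy}).

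We turn to the clusters. Call a window $[x,x+L-1]$ full if all its sites
have moved. The number of full windows is
$Q_L=\sum_{\rm clusters}\max(\ell-L+1,0)$. With $s=\ln L$ and
$s/t\to\omega$, we shall show that
\begin{equation}
\av{Q_L}=(2c+o(1))(t-s)^2 .
\label{windows}
\end{equation}
This implies Eq.~(\ref{clusters}), since the sum there lies between $Q_L$
and $Q_{L'}/(1-L'/L)$, with $L'=\lfloor L/s\rfloor$. The difficulty is
that many sub-avalanches can cooperate to fill a window, so that $Q_L$ is
not a footprint. We bound it between two footprints, and show that for
both the flow (\ref{flow}) effectively starts at $t=s$.

For the lower bound, let $A$ be the set of $x$ with $|x|\le4L$ whose
window is full. This is a rule of range $4L$, and $F\le Q_L$. By
Eq.~(\ref{lower}) it suffices to show that $M(\eps_1)\ge K$ at
$\eps_1=1/(4L)$, for any given $K$ and all large $L$. Take the core of
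$[-L,L]$, a small $\delta>0$, and $\eps'=1/(\sqrt\delta L)$. At stiffness
$\eps'$ we have $P(S>2\delta L^2)\ge\eps'/C$, while Eq.~(\ref{exit})
gives $P(S-S_L>\delta L^2)\le z_L\eps'\le C\sqrt\delta\,\eps'$. For small
$\delta$ the second is less than half of the first. Using
Eq.~(\ref{compare}) to return to $\eps_1$, we find
\[
P_{\eps_1}(S_L>\delta L^2)\ge\frac{1}{C\sqrt\delta\,L}.
\]

Such a core has $\Lambda(x)\ge\delta/C$ for $L<x\le5L$. Let $u_0$ denote
$u$ for the plain rule. At stiffness $L^{-1/2}$, Eqs.~(\ref{local}) and
(\ref{mean}) give $\sum_{|x|<L}u_0(x)\ge s^2/C$. By Eq.~(\ref{compare})
the same holds at $\eps_1$. Hence $(\Lambda*u_0)(x)\ge\delta s^2/C$ for
$2L<x\le4L$. The probability that the exits miss any of these sites is at
most $2Le^{-\delta s^2/C}$, which tends to zero. If none is missed, then
$|A|\ge L$. Therefore $M(\eps_1)\ge\av{|A|}\ge1/(C\sqrt\delta)$ for large
$L$, and this exceeds $K$ when $\delta$ is small. This proves the lower
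bound in Eq.~(\ref{windows}).

For the upper bound, fix a small $\kappa>0$ and put $q=\kappa s^2$. Call
an avalanche big if its area exceeds $(L/q)^2$. The probability $\theta$
of this lies between $q/(CL)$ and $Cq/L$, for any stiffness up to $1/L$.
Use the rule $A=[-L,L]$ for big avalanches, and $A=\emptyset$ otherwise.
At $\eps_1=1/L$ take $b=BL$, with a constant $B\ge1$ such that
$z_b\le1/2$. The core adds at most $5b$ sites to the footprint, and adds
none unless the whole avalanche is big. So $M\le5b\theta+M/2$, which
means $M(\eps_1)\le C\kappa s^2$. Equation (\ref{upper}) then gives, for
large $L$,
\begin{equation}
\sqrt{M(\eps)}\le C\sqrt\kappa\,s+(1+\eta)\sqrt{2c}\,(t-s).
\label{big}
\end{equation}

It remains to show that a window is unlikely to be filled without a big
sub-avalanche. The $L$ windows that contain the origin contribute at most
$LP(E\ge L)\le Cs$ to $\av{Q_L}$, by Eq.~(\ref{energy}). Take any other
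window $W=[x,x+L-1]$, and condition on the advances that avoid $W$
together with all their ancestors. Their children in $W$ form a Poisson
process, of total intensity $\nu$ say. Only the sub-avalanches of these
children can move sites in $W$. The big and the small ones among them are
independent Poisson collections. With probability $1-e^{-a}$, where
$a=\nu\theta$, there is a big one, and then $x$ lies in the footprint.

Let $U$ be the number of sites of $W$ missed by the small ones.
Equations (\ref{compare}), (\ref{second}) and (\ref{mean}), with
$\eps'=q/L$, give
\[
\av{E;{\rm small}}\le Cs^2,\qquad \av{E^2;{\rm small}}\le Cs^2L/q .
\]
By the covering property and Jensen's inequality, the conditional mean of
$U$ is at least $Le^{-C\nu s^2/L}$, and its conditional variance is at
most $C\nu s^2L/q$. Since $\nu\le CaL/q$, Chebyshev's inequality yields
\[
P(U=0)\le\frac{Ca\,e^{Ca/\kappa}}{\kappa^2s^2}.
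\]
The window is full with conditional probability at most
$1-e^{-a}+e^{-a}P(U=0)$. For $a>0$ the second term is negligible compared
with the first, because
\[
\frac{e^{-a}P(U=0)}{1-e^{-a}}\le
\min\left(\frac1a,\ \frac{Ce^{Ca/\kappa}}{\kappa^2s^2}\right),
\]
which tends to zero as $s\to\infty$, uniformly in $a$. For $a=0$ the
window cannot be full. Averaging and summing over $x$ gives
$\av{Q_L}\le(1+o(1))M(\eps)+Cs$. We insert Eq.~(\ref{big}) and let
$\kappa$ and $\eta$ tend to zero. This completes the proof of
Eq.~(\ref{windows}), and so of Eq.~(\ref{clusters}).

Equations (\ref{clusters}) and (\ref{mean}) say that a fraction
$(1-\omega)^2$ of all moved sites lie in clusters longer than
$\eps^{-\omega}$. They also fix the cluster exponent. Write $H(L)$ for
the left side of Eq.~(\ref{clusters}). The mean number of clusters with
$\ell\ge L$ is at most $H(L)/L$, and at least
$[H(L)-H(L^{1+\eta})]/L^{1+\eta}$ for any small $\eta>0$. It is therefore
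$L^{-1+o(1)}$, which is the exponent $2$. Equation (\ref{clusters}) is
the integrated form of a density $4c\,\ell^{-2}\ln(1/\eps\ell)$, though
we have not proved that density pointwise. The relation proposed for
uncorrelated thresholds \cite{priol} would turn an avalanche length
exponent $2$ into a cluster exponent $3$, so it does not hold here. The
conjecture behind it was already known to fail in the Brownian force
model for $1/2<\alpha<1$ \cite{cao}.

We now compare with the experiment. The value $\beta=2$ lies at the upper
end of the measured $1.8\pm0.2$, and it is the same whether the sensor
records whole avalanches or single clusters. For whole avalanches below
the cut-off, the local slope of the asymptotic form (\ref{energy})
corresponds to an apparent exponent
\[
\beta_{\rm eff}=2-\frac{1}{\ln n}.
\]
This is $1.71$, $1.78$ and $1.84$ for events of $30$, $100$ and $500$
sites. These are natural sizes for a line a few centimeters long, with
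bonds of some tens of micrometers. The model thus gives a slightly curved
histogram with a slope near the measured one. The three numbers are only
indicative, since the corrections to Eq.~(\ref{energy}) may decay as
slowly as a power of $1/\ln n$.

The agreement depends on both the kernel and the definition of the
energy. With the same disorder, an energy proportional to the area would
give $3/2$, and short-range elasticity would give $3$ \cite{delorme}.
Both are outside the measured range. The data do not single out the
Brownian landscape, however, since the cluster lengths for uncorrelated
thresholds are also compatible with them \cite{priol}. The two
descriptions differ for complete avalanches, where the exponent is $2$
here and about $1.3$ there, so imaging the line together with the AE
could separate them. Our results say little about the timing of events.
In the model the avalanches start as a Poisson process in $w$. This
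gives a typical rolled distance between events that is independent of
the rate, as observed \cite{peel}, but not the power-law waiting times or
the correlations that accompany it.

To conclude, we have calculated the energy statistics of a peeling crack
line with inverse-square elasticity and Brownian pinning. The tail is
$4c\ln n/n$ with an explicit cut-off, so that $\beta=2$ up to a
logarithm, and the connected clusters have the same exponent. Both laws
follow from the fact that the square root of the mean covered length
grows linearly with the logarithm of the scale, at a rate $\sqrt{2c}$ set
only by the tail of the kernel.

\end{document}
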